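# The jackknife-after-bootstrap for Studentized quantiles: six moments and the exact range of deletion sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the jackknife-after-bootstrap consistently estimates the variance of bootstrap-$t$ distribution functions and quantiles under six moments for independent data, and under any number greater than six for weakly dependent data. For quantiles, these counts apply to statistics of at most cubic growth. The exponent six cannot be lowered; earlier theorems require from 40 to at least 122 moments. We also determine which deletion sizes give consistency, and find a distribution-free correction that gives consistency for every deletion size $m=o(n)$.

## 1. Known results and what is new

The jackknife-after-bootstrap (JAB) was introduced by Efron [4] and extended to block bootstraps by Lahiri [7]. It estimates the variance of a bootstrap estimator with block length $\ell$ by deleting $m$ consecutive blocks at a time.

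For the distribution function and quantiles of a Studentized statistic $H(\bar X_n)$, the best results I know are Theorems 3.1–3.4 of Lahiri [8]. Later work applies the JAB to block length selection [9], and the rates in [10] concern the bootstrap variance functional.

In the table, $a_0\ge1$ is the exponent in Lahiri's assumption $\|D^4H(x)\|\le C(1+|x|^{a_0})$.

| | Lahiri [8] | This paper |
|---|---|---|
| Moments: i.i.d., distribution function | $>40$ | $6$ |
| Moments: i.i.d., quantile | $\max(75,16+8a_0)$ | $p$ |
| Moments: dependent, distribution function | $>62$ | $>6$ |
| Moments: dependent, quantile | $>\max(122,50+24a_0)$ | $>p$ |
| Block length, dependent data | $n^\kappa\le\ell\le Cn^{1/3}$ | $\ell\to\infty,\ \ell\le n^{1-\kappa}$ |
| Deletion size, dependent data | $\ell^{1+\kappa}\ll m\ll n^{2/3}$ | $\ell\ll m\ll n$ |
| Deletion size, corrected estimator | not treated | $1\le m\ll n$ |

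Here $p=6$ if $H$ grows at most cubically, and $p=2a_0+8$ always suffices under Lahiri's assumption. We show that the exponent six and both ends of the range $\ell\ll m\ll n$ are sharp. As in the theorems of [8], bootstrap quantities are exact, without Monte Carlo error.

Lahiri bounds the Edgeworth remainder separately for each deleted sample. We instead prove that the remainder is Lipschitz in the resampled law (Proposition 3), so that remainders cancel in the jackknife differences.

The proof combines Lindeberg's method with integration by parts, a combination used for central limit theorems in [1]. Lemma 5 uses the moment recursion of Doukhan and Louhichi [3]. The order $\ell^2/n^2$ of the variance is known under stronger assumptions [6, 8].

## 2. Results

Let $(X_t)$ be strictly stationary in $\mathbb R^d$, with mean $\mu$ and nonsingular $\Sigma=\lim n\operatorname{Cov}\bar X_n$. Let $H$ be Borel and $C^4$ near $\mu$. Let $h$ be Borel and equal to $\nabla H$ near $\mu$, with $h_0=h(\mu)\ne0$. Put
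$$N=n-\ell+1,\qquad b=\lfloor n/\ell\rfloor,\qquad U_j=\ell^{-1/2}\sum_{t=j}^{j+\ell-1}(X_t-\mu).$$
Let $F_\ell$ be the law of $U_1$. We write $Ff=\int f\,dF$.

Given a law $F$ with mean $a$, draw $U_1^*,\dots,U_b^*$ independently from $F$. Let $\bar U^*$ and $\Sigma^*$ be their sample mean and covariance, with divisor $b$. Set $h_*=h(\mu+\bar U^*/\sqrt\ell)$ and
$$T=\frac{\sqrt{b\ell}\,\{H(\mu+\bar U^*/\sqrt\ell)-H(\mu+a/\sqrt\ell)\}}{(h_*^\top\Sigma^*h_*)^{1/2}+n^{-1}},\qquad G(x;F)=P(T\le x).$$

With $\Phi$ and $\phi$ the standard normal distribution function and density, we treat two functionals.

* **Distribution function:** $\varphi(F)=G(x_0;F)$. Put $\varphi_\infty=\Phi(x_0)$, $c_\varphi=\phi(x_0)$ and $p=6$.
* **Quantile:** $\varphi(F)=\inf\{x:G(x;F)\ge\alpha\}$, with $0<\alpha<1$. Put $\varphi_\infty=x_0=\Phi^{-1}(\alpha)$ and $c_\varphi=-1$. Let $p\ge6$ be such that $|H(x)|\le C(1+|x|)^{p/2}$.

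Let $\hat F$ be the empirical law of $U_1,\dots,U_N$. For $1\le i\le M=N-m+1$, let $\hat F_i$ be the empirical law after deleting $U_i,\dots,U_{i+m-1}$. The bootstrap estimator and its JAB variance estimator are
$$\hat\varphi=\varphi(\hat F),\qquad \hat V=\frac{N-m}{mM}\sum_{i=1}^M\{\varphi(\hat F_i)-\hat\varphi\}^2 .$$
These are exactly (2.3), (2.4) and (2.7) of [8].

The first Edgeworth polynomial is
$$\pi(x;F)=\frac{2x^2+1}{6\tau^3}\int\{h^\top(u-a)\}^3\,dF(u)+\frac1{2\sqrt\ell}\left\{\frac{(x^2+1)\,h^\top\Sigma_F\ddot H\Sigma_Fh}{\tau^3}-\frac{\operatorname{tr}(\ddot H\Sigma_F)}{\tau}\right\}.$$
Here $\Sigma_F$ is the covariance of $F$, $\tau^2=h^\top\Sigma_Fh$, and both $h$ and the Hessian $\ddot H$ are evaluated at $\mu+a/\sqrt\ell$. Write $\pi(F)=\pi(x_0;F)$, with influence function
$$\psi(u)=\tfrac{d}{dt}\,\pi\big((1-t)F_\ell+t\delta_u\big)\big|_{t=0}.$$
This is a polynomial of degree exactly three, and $F_\ell\psi=0$.

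### Assumptions

Let $\mathbb V=\mathbb R^d\times\mathrm{Sym}_d$ and $V(u)=(u,uu^\top)\in\mathbb V$.

**(C) Cramér condition.** There is a fixed subspace $L\subset\mathbb V$ such that $V(U_1)$ lies almost surely in a translate of $L$ and, for all $c,K>0$,
$$\limsup_n\ \sup_{t\in L,\ c\le|t|\le n^K}\big|Ee^{i\langle t,V(U_1)\rangle}\big|<1 .$$

**(W) Weak dependence.** There are numbers $\theta_k$, decreasing faster than every power of $k$, with the following property. Let $f$ depend on finitely many $X_t$ with $t\le j$, and $g$ on finitely many $X_t$ with $t\ge j+k$. If both are bounded by 1 and 1-Lipschitz for the distance $\sum_t|x_t-y_t|$, then $|\operatorname{Cov}(f,g)|\le\theta_k$.

We assume (C) and one of the following cases.

* **Case I.** The $X_t$ are i.i.d., $\ell=1$, $E|X_1|^p<\infty$, and $\psi(U_1)$ is not almost surely zero. Put $\sigma^2=E\psi(U_1)^2$.
* **Case D.** (W) holds, $E|X_1|^{p_1}<\infty$ for some $p_1>p$, $\ell\to\infty$, and $\ell\le n^{1-\kappa}$ for some $\kappa>0$. Put $\sigma^2=(2x_0^2+1)^2/12$.

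Define
$$\rho_{m,\ell}=\frac{2\ell}{\ell^2+1}\sum_{|j|<\min(m,\ell)}\Big(1-\frac{|j|}m\Big)\Big(1-\frac{|j|}\ell\Big)^3 .$$
Then $1/\ell\le\rho_{m,\ell}\le1$. In particular, $\rho_{m,1}=1$.

**Theorem 1.** *In either case, and for either functional, the following hold.*

*(a) $b^2\operatorname{Var}\hat\varphi\to c_\varphi^2\sigma^2$.*

*(b) For every sequence $m\ge1$ with $m/n\to0$,*
$$\frac{\hat V}{\rho_{m,\ell}\operatorname{Var}\hat\varphi}\xrightarrow{P}1 .$$

*(c) If $m/n\to\gamma\in(0,1)$, then, with $\mathbb B$ a standard Brownian motion,*
$$\frac{\hat V}{\operatorname{Var}\hat\varphi}\Rightarrow\frac1{\gamma(1-\gamma)^2}\int_0^{1-\gamma}\{\mathbb B(t+\gamma)-\mathbb B(t)-\gamma\mathbb B(1)\}^2dt .$$

If $\ell\to\infty$ and $m/\ell\to c\in[0,\infty]$, a Riemann sum gives
$$\rho_{m,\ell}\to\begin{cases}2c-2c^2+c^3-c^4/5,&c\le1,\\ 1-1/(5c),&c\ge1.\end{cases}$$
The limit in (c) is not constant. Passing to subsequences, we conclude that **when $\limsup m/n<1$, the JAB is ratio-consistent if and only if $m/n\to0$ and, in Case D, $m/\ell\to\infty$.**

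The corrected estimator $\hat V/\rho_{m,\ell}$ is consistent for every $m=o(n)$, including $m=1$. Small $m$ is relevant in practice: the best choices in the simulations of [8] have $m<\ell$.

**Theorem 2 (six is sharp).** *Let $4<r<6$, $d=1$, $H(x)=x$ and $x_0\ne0$. Let the $X_t$ be i.i.d. with unit variance and density proportional to $(c+|x|)^{-r-1}$. There is $\gamma>0$ with the following property. If $\ell,m\le n^\gamma$, and either $\ell\equiv1$ or $\ell\to\infty$, then all assumptions except the moment condition hold, but for both functionals*
$$\hat V/(\rho_{m,\ell}\operatorname{Var}\hat\varphi)\xrightarrow{P}0 .$$

### Comparison with the assumptions of [8]

Our nondegeneracy conditions are also used in the proofs of [8]. For $\psi$, this happens in the assertion $\operatorname{Var}\hat\varphi\sim Cn^{-2}$. The condition on $\psi$ is automatic unless $X_1$ lies on a cubic hypersurface.

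Conditions (A.2) and (A.3) of [8] imply (W). Replace the observation at distance $i$ from the gap by its approximation of radius $i+\lfloor k/3\rfloor$. The total $L^1$ error and the remaining covariance are both $O(e^{-ck})$.

In Case I, condition (3.2) of [8] is (C) with $L=\mathbb V$. Allowing a proper subspace admits, for example, the sample variance of a variable $Y$ with a density. There $X=(Y,Y^2)$ always violates (3.2).

In Case D, suppose (A.2)–(A.5) of [8] hold. With four moments and $Z\sim N(0,\Sigma)$, Theorem 2.8 of Götze and Hipp [5] gives, for every $K$ and uniformly over measurable $|f|\le1$,
$$|Ef(U_1)-Ef(Z)|\le C_K\,E\sup_{|y|\le\ell^{-K}}|f(Z+y)-f(Z)|+o(1).$$
Taking $f=e^{i\langle t,V\rangle}$ gives (C) when $\ell\ge n^\kappa$, as in the proof of Lemma 5.4 of [8]. Thus Theorem 1 contains all four theorems of [8]. Condition (C) also holds whenever $U_1\to Z$ in total variation.

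**Conventions.** By an affine change of coordinates, take $\mu=0$ and $\Sigma=I$. All estimates are for large $n$. "Negligible" means $O(n^{-K})$ for every $K$. Note that $b\ell\sim N\sim n$ and that $b$ exceeds a fixed positive power of $n$.

## 3. The Edgeworth remainder is Lipschitz

Fix $c_0\in(0,1/4)$ such that the supremum in (C) over $1\le|t|\le n^3$ is eventually at most $1-2c_0$. A constant $\delta>0$, depending only on $H$, is chosen in Step 1 below. Put $A=\Sigma_F^{1/2}$ and $\beta(F)=F(1+|u|)^4$.

Call $F$ **admissible** if:

* $|a|\le\delta$ and $\|A-I\|\le\delta$;
* $F$ is supported in $|u|\le\sqrt b$;
* $V$ lies $F$-almost surely in a translate of $L$, and
$$|Fe^{i\langle t,V\rangle}|\le1-c_0\qquad(t\in L,\ 1\le|t|\le n^3).\tag{1}$$

Admissible laws have $\beta(F)\le Cb$. Given a constant $\beta_0$, call $F$ **regular** if it is admissible, is supported in $|u|\le b^{1/4}$, and has $\beta(F)\le\beta_0$. Define
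$$\|F-\tilde F\|=\sup\{|Ff-\tilde Ff|:\ f\in C^1,\ |f|\le(1+|u|)^4,\ |\nabla f|\le(1+|u|)^3\},$$
$$\mathcal E(x;F)=G(x;F)-\Phi(x)-b^{-1/2}\pi(x;F)\phi(x).$$

**Proposition 3.** *The following bounds hold uniformly in the laws and in $x,\tilde x$ in a compact interval.*

*(i) For admissible $F$, $|\mathcal E(x;F)|\le C\beta(F)/b$.*

*(ii) For regular $F$ and $\tilde F$,*
$$|\mathcal E(x;F)-\mathcal E(\tilde x;\tilde F)|\le Cb^{-1}\big(|x-\tilde x|+\|F-\tilde F\|\big)+o(n^{-3/2}).$$

### Step 1. A globally smooth version of the statistic

Cut off the nonlinear part of $H$ outside a small ball. This gives $\bar H\in C^4$, affine outside a compact set and equal to $H$ on a ball $|y|\le r_0$, with $|\nabla\bar H-h_0|\le|h_0|/8$ everywhere. Put $\delta=\min(r_0/3,1/20)$ and $\epsilon=(b\ell)^{-1/2}$.

Let $H_n$ be the convolution of $\bar H$, at scale $\epsilon$, with a smooth compactly supported kernel of integral one whose moments of orders 1 to 4 vanish. Since $D^4\bar H$ is uniformly continuous,
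$$\|D^j(H_n-\bar H)\|_\infty=o(\epsilon^{4-j})\quad(0\le j\le4),\qquad \|D^{4+j}H_n\|_\infty=O(\epsilon^{-j})\quad(j\ge0).\tag2$$

Let $\eta(r,q)\in[0,1]$ be smooth on $\mathbb V$, equal to one for $|r|\le1/4$, $|q-I|\le1/8$, and supported in $|r|\le1/2$, $|q-I|\le1/4$. Put
$$\Gamma(r,q)=I+\eta(r,q)(q-I-rr^\top)\ \ge\ I/2 .$$

Let $\vartheta=(a,A,x)$ range over $|a|\le\delta$, symmetric $A$ with $\|A-I\|\le\delta$, and a slightly enlarged interval of $x$. For $z=(s,q)\in\mathbb V$ define
$$g(z)=\frac{H_n(a/\sqrt\ell+\epsilon As)-H_n(a/\sqrt\ell)}{\epsilon}-x\Big[\{k^\top\Gamma(s/\sqrt b,q)k\}^{1/2}+n^{-1}\Big],$$
where $k=A\nabla H_n(a/\sqrt\ell+\epsilon As)$. Let $\mathbf 1_\vartheta$ be the indicator of $\{g\le0\}$.

By (2), all $z$-derivatives of $g$ of positive order are $O(1)$. The gradient $\partial_\vartheta g$ and all its $z$-derivatives are $O(1+|z|)$. Moreover $\partial_xg\le-c$ and $\nabla_sg=k+O(b^{-1/2})$.

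Call $v\in\mathbb V$ a *good direction* if $v=(A_1^{-1}h_0,O(b^{-1/2}))$ with $\|A_1-I\|\le\delta$. For such $v$, $\partial_vg\ge|h_0|^2/2$ everywhere. Hence, for smooth $\chi$,
$$\chi^{(j)}(g)=\{(\partial_vg)^{-1}\partial_v\}^j\,\chi(g).\tag3$$

We apply (3) with smooth decreasing $\chi:\mathbb R\to[0,1]$ tending pointwise to the indicator of $(-\infty,0]$. After integration by parts along $v$, the bounds do not depend on $\chi$. They therefore pass to $\mathbf 1_\vartheta$, with bounds on $\vartheta$-derivatives becoming Lipschitz bounds.

### Step 2. Smoothing

For admissible $F$ and $U\sim F$, put $W=A^{-1}(U-a)$ and $Y=W/\sqrt b$, so that $|Y|\le2$. Let $Z$ and $\xi$ be standard Gaussian vectors in $\mathbb R^d$ and $\mathbb V$. Define commuting operators
$$K_Ff(z)=Ef\big(z+(Y,YY^\top)\big),\qquad K_0f(z)=Ef\big(z+(Z/\sqrt b,I/b)\big),\qquad Jf(z)=Ef(z+n^{-2}\xi).$$

Let $\Pi$ be a product of $b-2$, $b-1$ or $b$ factors from $\{K_0,K_F,K_{\tilde F}\}$, with $F,\tilde F$ admissible. Then $\Pi Jf=Ef(\cdot+\Xi)$, where $E|\Xi|^2\le C$ and $\Xi$ has a smooth density $\lambda$. We claim that, for some good direction $v$,
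$$\int(1+|z|)\,|\partial_v^j\lambda(z)|\,dz\le C\qquad(j\le8).\tag4$$

It suffices to find an independent summand of $\Xi$ whose law satisfies (4), with derivatives understood as signed measures. One type of factor occurs at least $b/4$ times. If it is $K_0$, use the Gaussian sum and $v=(h_0,0)$. Otherwise we may suppose that it is $K_F$.

Choose a constant $R$ with $F(|u|>R)\le c_0/4$. Condition on the set of $K_F$-summands having $|U|\le R$, and let $k$ be its size. The event $k<b/8$ has probability $O(e^{-cb})$. On that event, differentiating the noise $n^{-2}\xi$ costs only a power of $n$, so its contribution to (4) is negligible.

Suppose $k\ge b/8$. The selected variables are conditionally i.i.d. with law $F(\cdot\mid|u|\le R)$. Let $V_1,\dots,V_k\in L$ be their centered images under $V$, with characteristic function $\omega$. By (1), $|\omega(t)|\le1-c_0/2$ for $1\le|t|\le n^3$. The inequality $1-|\omega(2t)|^2\le4(1-|\omega(t)|^2)$ then gives $|\omega(t)|\le e^{-c|t|^2}$ for $|t|\le1$.

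Up to a constant, these variables contribute $\Lambda(b^{-1/2}\sum V_j)$ to $\Xi$, where
$$\Lambda(u,B)=\big(A^{-1}u,\ b^{-1/2}A^{-1}(B-au^\top-ua^\top)A^{-1}\big),\qquad\|\Lambda\|\le2 .$$
The noise $n^{-2}\xi$ has an independent summand $\frac12n^{-2}\Lambda\xi_L$, with $\xi_L$ standard Gaussian on $L$. Let $\lambda_1$ be the density on $L$ of $b^{-1/2}\sum V_j+\frac12n^{-2}\xi_L$. Its Fourier transform is
$$\hat\lambda_1(t)=\omega(t/\sqrt b)^k\exp\{-|t|^2/(8n^4)\}.$$

The $V_j$ are bounded and centered. So each fixed derivative of $\hat\lambda_1$ is bounded by:

* $C(1+|t|)^Ce^{-c|t|^2}$ for $|t|\le\sqrt b$;
* $n^Ce^{-cb}$ for $\sqrt b\le|t|\le n^3$;
* $(n+|t|)^Ce^{-|t|^2/(8n^4)}$ for $|t|\ge n^3$.

Cauchy–Schwarz and Plancherel now give, for $j\le8$,
$$\int_L(1+|w|)|D^j\lambda_1|\le C\sum_{i\le1+\dim L}\big\|(1+|t|)^jD^i\hat\lambda_1\big\|_2\le C .$$
Since $\operatorname{Cov}U_1\to I$, the subspace $L$ contains a fixed vector $v_*=(h_0,B_*)$. The direction $v=\Lambda v_*$ is good. Pushing forward by $\Lambda$ and averaging over the conditioning proves (4).

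Write $\|f\|_{(j)}=\sup_z\max_{i\le j}|D^if(z)|/(1+|z|)$. Differentiate $\chi(g)$ at most seven times in $z$ and at most once in $\vartheta$. The result is a sum of terms $c_j\chi^{(j)}(g)$ with $j\le8$, where each $c_j$ and its $z$-derivatives are $O(1+|z|)$. Hence (3) and (4) give
$$\|\Pi Jf\|_{(7)}\le C\qquad\text{for } f=\mathbf 1_\vartheta\ \text{ and for }\ f=\frac{\mathbf 1_\vartheta-\mathbf 1_{\tilde\vartheta}}{|\vartheta-\tilde\vartheta|}.\tag5$$

### Step 3. Lindeberg replacement

Define the differential operator
$$D_F=E\big[\tfrac16\partial_{(W,0)}^3+\partial_{(W,0)}\partial_{(0,WW^\top)}\big].$$
Its coefficients are linear in the third moments of $W$, and are $O(\beta^{1/2})$, where $\beta=\beta(F)$.

For smooth $f$, let $\varrho(y)$ be the remainder after the cubic Taylor polynomial of $y\mapsto f(y,yy^\top)$. On $|y|\le3$,
$$|\varrho(y)|\le C\|f\|_{(4)}|y|^4,\qquad|\nabla\varrho(y)|\le C\|f\|_{(4)}|y|^3.\tag6$$
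Since $EW=0$ and $EWW^\top=I$,
$$(K_F-K_0)f(0)=b^{-3/2}D_Ff(0)+O\big(\beta b^{-2}\|f\|_{(4)}\big).\tag7$$
In particular, the left side is $O(\beta^{1/2}b^{-3/2}\|f\|_{(4)})$. Also $(K_0-1)f(0)=O(b^{-1}\|f\|_{(4)})$.

Now let $f$ be as in (5), and let $\Pi$ have $b-1$ factors. Replace these one at a time by $K_0$, then append one more $K_0$. This gives
$$|D^j(\Pi-K_0^b)Jf(0)|\le C(\beta/b)^{1/2}\qquad(j\le3),\tag8$$
where $\beta$ is the largest value among the laws occurring in $\Pi$. Put
$$\mathcal L_F(f)=K_F^bJf(0)-(1+b^{-1/2}D_F)K_0^bJf(0).$$
Apply (7) and (8) to each term of $K_F^b-K_0^b=\sum_{i<b}(K_F-K_0)K_F^iK_0^{b-1-i}$. We obtain
$$|\mathcal L_F(\mathbf 1_\vartheta)|\le C\beta/b,\qquad|\mathcal L_F(\mathbf 1_\vartheta)-\mathcal L_F(\mathbf 1_{\tilde\vartheta})|\le C\beta\,|\vartheta-\tilde\vartheta|/b.\tag9$$

Next let $F,\tilde F$ be regular. Their means, their matrices $A$, and their standardized third moments differ by $O(\|F-\tilde F\|)$. Cut $\varrho$ off between radii 2 and 3, so that (6) holds globally. Changing first the law and then the standardization gives
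$$|E\varrho(Y)-E\varrho(\tilde Y)|\le Cb^{-2}\|f\|_{(4)}\|F-\tilde F\|.$$
Thus, for smooth $f$,
$$(K_F-K_{\tilde F})f(0)=b^{-3/2}(D_F-D_{\tilde F})f(0)+O\big(b^{-2}\|f\|_{(4)}\|F-\tilde F\|\big).$$
Telescoping $K_F^b-K_{\tilde F}^b$ and using (8) again yields
$$|\mathcal L_F(\mathbf 1_\vartheta)-\mathcal L_{\tilde F}(\mathbf 1_\vartheta)|\le C\|F-\tilde F\|/b.\tag{10}$$

### Step 4. The Gaussian term

Let $\Psi(z)=K_0^b\mathbf 1_\vartheta(z)=E\mathbf 1_\vartheta(z+(Z,I))$. By (3) with $v=(h_0,0)$, its $z$-derivatives are bounded. So applying $J$ changes $\Psi$ and its derivatives by $O(n^{-2})$.

Put $k_0=A\nabla H_n(a/\sqrt\ell)$, $B=AD^2H_n(a/\sqrt\ell)A$ and $e=k_0/|k_0|$. For $|q-I|\le1/8$ define
$$g_0=k_0^\top s-x(k_0^\top qk_0)^{1/2},\qquad g_1=\tfrac12s^\top Bs-x\,\frac{k_0^\top qBs}{(k_0^\top qk_0)^{1/2}} .$$
Taylor's formula with integral remainder and (2) show that $g-g_0-\epsilon g_1$ is bounded by $b^{-1}$ times a polynomial in $|s|$. The same holds for its $\vartheta$-gradient and for all $z$-derivatives of both. Indeed, the remainders involve $\epsilon^2D^3H_n$. One $\vartheta$-derivative raises this to $\epsilon^2D^4H_n$, and every further derivative falling on $H_n$ brings a factor $\epsilon$.

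Interpolate by $g^t=g_0+t(g-g_0)$, $0\le t\le1$, for which $\partial_vg^t\ge c$. Then
$$\partial_t^jE\chi(g^t)=E\big[\chi^{(j)}(g^t)(g-g_0)^j\big]=O(b^{-j/2})\qquad(j=1,2),$$
by (3) and Gaussian integration by parts. Here the functions are evaluated at $z+(Z,I)$, with $z$ near zero. The bound persists after $z$-derivatives and one $\vartheta$-derivative.

At $t=0$, the limit of $E\chi(g^t)$ is
$$\Psi_0(s,q)=\Phi\big(x\sqrt{1+e^\top qe}-e^\top s\big).$$
Taylor's formula in $t$ therefore gives
$$D^j\Psi(0)=D^j\Psi_0(0)+O(b^{-1/2}),\qquad \Psi(0)=\Phi(x)-\epsilon\frac{\phi(x)}{|k_0|}E[g_1(Z,I)\mid e^\top Z=x]+O(b^{-1}).$$
Each remainder has a Lipschitz constant in $\vartheta$ of the same order as its size. Direct calculation gives
$$E[g_1(Z,I)\mid e^\top Z=x]=\tfrac12\{\operatorname{tr}B-(x^2+1)e^\top Be\},\qquad D_F\Psi_0(0)=\frac{2x^2+1}6E(e^\top W)^3\phi(x).$$

Take $(a,A)$ to be the parameters of $F$, and use (2) to replace $H_n$ by $H$. Then
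$$(1+b^{-1/2}D_F)K_0^bJ\mathbf 1_\vartheta(0)=\Phi(x)+\frac{\pi(x;F)\phi(x)}{\sqrt b}+\frac{r_1(\vartheta)+\langle r_2(\vartheta),EW^{\otimes3}\rangle}b+o(n^{-3/2}),\tag{11}$$
where $r_1,r_2$ are bounded and Lipschitz, uniformly in $n$.

### Step 5. Return to the original statistic

Let $(S,Q)=\sum_{j\le b}(Y_j,Y_jY_j^\top)$. Then $\bar U^*=a+AS/\sqrt b$ and $\Sigma^*=A(Q-SS^\top/b)A$. Put
$$\Omega=\{|S|\le\delta\sqrt b,\ |Q-I|\le1/8,\ |\xi|\le n^{1/4}\}.$$
On $\Omega$, the numerator of $T$ minus $x$ times its denominator differs from $g((S,Q)+n^{-2}\xi)$ by $o(n^{-3/2})$, uniformly, by (2).

We have $\partial_xg\le-c$, and $K_F^bJ\mathbf 1_\vartheta(0)$ is Lipschitz in $x$ by (5). Shifting $x$ by $\pm o(n^{-3/2})$ therefore gives
$$|G(x;F)-K_F^bJ\mathbf 1_\vartheta(0)|\le P(\Omega^c)+o(n^{-3/2}).\tag{12}$$

For admissible $F$, Chebyshev's inequality gives $P(\Omega^c)\le C\beta/b$. For regular $F$ we have $|W|\le2b^{1/4}$, and Bernstein's inequality shows that $P(\Omega^c)$ is negligible. Now (9)–(12) prove both assertions of Proposition 3. ∎

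**Corollary 4.** *Put $\mathcal R(F)=\varphi(F)-\varphi_\infty-c_\varphi b^{-1/2}\pi(F)$. There is $c_1>0$ such that*
$$|\mathcal R(F)|\le C\beta(F)/b\qquad(F\text{ admissible},\ \beta(F)\le c_1b),\tag{13}$$
$$|\mathcal R(F)-\mathcal R(\tilde F)|\le C\|F-\tilde F\|/b+o(n^{-3/2})\qquad(F,\tilde F\text{ regular}).\tag{14}$$

*Proof.* Only the quantile needs an argument. Put $t=\beta(F)/b$. The polynomial $b^{-1/2}\pi(\cdot;F)$ has coefficients $O(\sqrt t)$. At the points $x_\pm=x_0-b^{-1/2}\pi(F)\pm C_1t$, Proposition 3(i) gives
$$G(x_\pm;F)=\alpha\pm\phi(x_0)C_1t+O(t).$$
The implied constant is independent of $C_1$ as long as $C_1\sqrt t\le1$. Taking $C_1$ large and then $c_1$ small proves (13).

For regular laws, the quantiles $q,\tilde q$ are thus $x_0+O(b^{-1/2})$. By Proposition 3(ii), the jumps of $G$ near $x_0$ are $o(n^{-3/2})$. So $G(q;F)$ and $G(\tilde q;\tilde F)$ both equal $\alpha+o(n^{-3/2})$. Subtracting and using Proposition 3(ii) gives
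$$\{\phi(x_0)+O(b^{-1/2})\}(q-\tilde q)+b^{-1/2}\phi(x_0)\{\pi(F)-\pi(\tilde F)\}=O(\|F-\tilde F\|/b)+o(n^{-3/2}).$$
Since $|\pi(F)-\pi(\tilde F)|\le C\|F-\tilde F\|$, (14) follows. ∎

## 4. Sums over blocks

Write
$$Z_k(f)=\sum_{j=1}^k\{f(U_j)-F_\ell f\},\qquad s_k^2=k\min(k,\ell).$$
Let $f^R$ be $f$ composed with the nearest-point projection onto the ball $|u|\le R$. Independent sequences satisfy (W). We set $\theta_k=1$ for $k\le0$.

**Lemma 5.** *Assume (W). Let $|f|\le1$ have Lipschitz constant at most $\Lambda$, where $\Lambda\ge1$, and put $w=F_\ell|f|$. For all $k,\ell\ge1$, real $s\ge2$ and $\eta\in(0,1)$,*
$$E|Z_k(f)/\ell|^s\le C_{s,\eta}(y+y^{s/2}),\qquad y=(k/\ell)\,w^{1-\eta}\Lambda^{2\eta}.$$

*Proof.* Put $\xi_j=f(U_j)-F_\ell f$. For integer $s$, let $A_s=\sum_{j_1\le\dots\le j_s\le k}|E\xi_{j_1}\cdots\xi_{j_s}|$, so that $A_1=0$.

Split each product at a largest gap $r$. The covariance of the two parts is at most $C\min(w,\Lambda^2\theta_{r-\ell+1})$. At most $Ck(r+1)^{s-2}$ tuples have largest gap $r$. Hence
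$$A_s\le C\ell^sy+\sum_{i=2}^{s-2}A_iA_{s-i}.$$
By induction $A_s\le C\ell^s(y+y^{s/2})$, which settles even $s$.

For general $s$, choose an even $s'\ge s$. Use Jensen's inequality if $y\ge1$, and $|t|^s\le t^2+t^{s'}$ if $y<1$. ∎

Taking $\eta$ small and $s$ large gives the following consequence. For fixed $t>0$, uniformly over $|f|\le C$ with Lipschitz constant at most $n^C$,
$$P\Big(\max_{k\le N}|Z_k(f)|>tN\Big)\ \text{ is negligible.}\tag{15}$$

Call a family of locally Lipschitz functions *cubic* if $|f|+|\nabla f|\le C(1+|u|)^3$ with a common constant $C$.

**Lemma 6.** *The following hold in Cases I and D. Parts (a), (b) and (d) do not require $\ell\to\infty$.*

*(a) The variables $\max_{j\le\ell}|U_j|^p$ are uniformly integrable.*

*(b) For $f$ in a cubic family,*
$$\sum_{j\ge\ell}|\operatorname{Cov}(f(U_1),f(U_{1+j}))|\le C,\qquad EZ_k(f)^2\le Cs_k^2(F_\ell f^2)^{1/2},$$
*and $Z_k(f)^2/s_k^2$ is uniformly integrable over $n$, $k$ and $f$.*

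*(c) Let $f$ be a homogeneous polynomial of degree $j\in\{1,2\}$. Put $s=p/j$ and $\bar f=Z_N(f)/N$. For each $t>0$,*
$$E[|\bar f|^s;\,|\bar f|>t]=o(b^{1-s}).$$

*(d) Let $(f_n)$ be cubic and $k/\ell\to\infty$. Suppose $EZ_{\lfloor tk\rfloor}(f_n)^2/(k\ell)\to v^2t$ for every $t>0$. Then $Z_{\lfloor tk\rfloor}(f_n)/\sqrt{k\ell}$ converges to $v\mathbb B(t)$ in finite-dimensional distributions.*

*Proof.* (a) Case I is immediate. In Case D fix $p<p_2<p_1$. Decompose a coordinate function as $f=f^1+\sum_{i\ge0}(f^{2^{i+1}}-f^{2^i})$. The $i$th piece is $O(2^i)$ and is nonzero at $X_1$ with probability $O(2^{-ip_1})$. Lemma 5, with block length one and small $\eta$, gives
$$\Big\|k^{-1/2}\sum_{t\le k}X_t\Big\|_{p_2}\le C\sum_i2^{\,i-ip_1(1-\eta)/p_2}<\infty .$$
By Serfling's inequality [11], such a bound with exponent $p_2>2$ also holds for the maximum of the first $k$ partial sums. Thus $E\max_{j\le\ell}|U_j|^{p_2}\le C$.

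(b) In Case D, $F_\ell(f-f^R)^2\le CR^{6-p_2}$. So the covariance at lag $j\ge\ell$ is at most $C(R^{-c}+R^6\theta_{j-\ell+1})$ in absolute value. Taking $R$ to be a power of $j-\ell+1$ bounds it by $C(j-\ell+1)^{-2}$. In Case I it vanishes. Every covariance is also bounded by $F_\ell f^2$. Summing proves both inequalities.

The second inequality and (a) show that $Z_k(f-f^R)/s_k\to0$ in $L^2$ as $R\to\infty$, uniformly. Also $EZ_k(f^R)^4\le C_Rs_k^4$, trivially for $k\le\ell$ and by Lemma 5 otherwise. Uniform integrability follows.

(c) Take $R=b^{1/p}$ and $g=f-f^R$. For any $s'\ge s$,
$$|\bar f|^s1\{|\bar f|>t\}\le C\big(|Z_N(f^R)/N|^{s'}+|Z_N(g)/N|^s\big).$$
Since $|f^R|\le Cb^{1/3}$, Lemma 5 bounds the expectation of the first term by $Cb^{-s'/6}$. This is $o(b^{1-s})$ for large $s'$.

In Case I, Rosenthal's inequality bounds the expectation of the second term by
$$C\{(F_\ell g^2/b)^{s/2}+b^{1-s}F_\ell|g|^s\}=o(b^{1-s}),$$
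because $F_\ell g^2=o(b^{2/s-1})$ and $F_\ell|g|^s=o(1)$.

In Case D, decompose $g$ at the radii $R_i=2^iR$. Choose $\eta$ with $p_3=p_2(1-\eta)>p$. Lemma 5 applies to the normalized $i$th piece with $y\le CbR_i^{-p_3}\le C$. Therefore
$$\|Z_N(g)/N\|_s\le C\sum_iR_i^{\,j}\,b^{-1}(bR_i^{-p_3})^{1/s}=o(b^{1/s-1}).$$

(d) We use Bernstein's blocking argument. Normalized sums over finitely many disjoint intervals are asymptotically independent. To see this, replace $f_n$ by $f_n^R$ and drop $\lceil\sqrt{k\ell}\rceil$ terms at each junction. By (b), the error is arbitrarily small in $L^2$. Then apply (W) to the characteristic functions.

Now cut an interval of length $tk$ into $J$ equal pieces. By the uniform integrability in (b), each piece has characteristic function $1-u^2v^2t/(2J)+o(1/J)$ at $u$, as $n\to\infty$ and then $J\to\infty$. The product tends to $e^{-u^2v^2t/2}$. ∎

**Lemma 7.** *Assume (W), (C), $\ell\le n^{1-\kappa}$, $\operatorname{Cov}U_1\to I$ and $\limsup m/n<1$. Suppose that $|U_1|^4$ is uniformly integrable and $\max_{j\le N}|U_j|=o_P(b^{1/4})$. Then*
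$$\|\hat F-F_\ell\|+\max_i\|\hat F_i-F_\ell\|\xrightarrow{P}0 .$$
*All these empirical laws satisfy (1) outside an event of negligible probability. For a suitable $\beta_0$, they are all regular with probability tending to one.*

By Lemma 6(a), the hypotheses on the $U_j$ hold in Cases I and D.

*Proof.* Let $0\le\chi\le1$ be a compactly supported Lipschitz function equal to one on a large ball. Note that $\hat F_i\le C\hat F$ as measures.

Over the test functions $f$ defining $\|\cdot\|$, the contribution of $(1-\chi)f$ is at most $C(\hat F+F_\ell)\{(1-\chi)(1+|u|)^4\}$. This has small expectation. The functions $\chi f$ are totally bounded in supremum norm, so (15) handles them. This proves the convergence.

For (1), choose $\chi$ with $F_\ell(1-\chi)\le c_0/4$. The function $\chi e^{i\langle t,V\rangle}$ has Lipschitz constants $O(n^3)$ in $u$ and $O(1)$ in $t$. Apply (15) to $\chi$, and to these functions on a net of polynomially many values of $t$. Regularity now follows. ∎

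**Lemma 8.** *In Cases I and D, uniformly in $k\ge1$,*
$$EZ_k(\psi)^2\sim\sigma^2k\ell\rho_{k,\ell}\asymp s_k^2 .$$

*Proof.* Case I is immediate. In Case D, apply Lemma 6(d) with block length one and linear $f$. It gives $U_1\Rightarrow N(0,I)$, so the third moments of $U_1$ tend to zero by Lemma 6(a). Differentiating $\pi$ then shows that, coefficientwise,
$$\psi(u)\to c\{(e^\top u)^3-3e^\top u\},\qquad c=\frac{2x_0^2+1}6,\quad e=\frac{h_0}{|h_0|}.$$

If $j/\ell\to t\in[0,1]$, the same lemma shows that $(e^\top U_1,e^\top U_{1+j})$ tends to a standard normal pair with correlation $1-t$. For such a pair, the covariance of the third Hermite polynomials is $6(1-t)^3$. By Lemma 6(a) and a subsequence argument,
$$\operatorname{Cov}(\psi(U_1),\psi(U_{1+j}))=6c^2(1-j/\ell)^3+o(1),$$
uniformly in $0\le j<\ell$. Lags $j\ge\ell$ have total absolute covariance $O(1)=o(\ell)$, by Lemma 6(b). Sum over the lags and use $3c^2=\sigma^2$. ∎

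## 5. Proof of Theorem 1

The quantity $\pi(F)$ is a function of the moments of $F$ of orders one to three, and is affine in the third moments. Near $(a,A)=(0,I)$, the coefficients of this affine function are $C^2$ in the first two moments, with bounds uniform in $\ell$. In particular, the functions $\psi$ form a cubic family.

### Part (a)

**The good event.** Put $w_b(u)=(1+\min(|u|,\sqrt b))^4$. The family $b^{-1/2}w_b$ is cubic, and tends to zero in $L^2(F_\ell)$ by Lemma 6(a). So Lemma 6(b) gives
$$EZ_k(w_b)^2=o(bs_k^2)\qquad\text{uniformly in }k.\tag{16}$$
In particular, $\hat Fw_b$ has bounded mean and variance tending to zero.

Let $\mathcal G$ be the event that $\hat F$ is admissible and $\beta(\hat F)\le c_1b$. Then
$$P(\mathcal G^c)=o(b^{-2}).\tag{17}$$
Indeed, Lemma 6(a) gives
$$P\big(\max_{j\le N}|U_j|>\sqrt b\big)\le(b+1)P\big(\max_{j\le\ell}|U_j|>\sqrt b\big)=o(b^{-2}).$$
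Lemma 6(c) controls the mean and covariance, and Lemma 7 controls (1). Chebyshev's inequality gives $P(\hat Fw_b>c_1b)=o(b^{-2})$.

**Linearization on $\mathcal G$.** By Lemma 7, there are deterministic regular laws $F_n^\circ$ with $\|F_n^\circ-F_\ell\|\to0$. By (14), $b\{\mathcal R(\hat F)-\mathcal R(F_n^\circ)\}1_{\mathcal G}\to0$ in probability. By (13), this variable is bounded by $C\hat Fw_b$, whose square is uniformly integrable. Hence it tends to zero in $L^2$.

Let $\Delta$ be the vector of differences between the moments of $\hat F$ and $F_\ell$ of orders one to three. Let $\Delta'$ consist of those of orders one and two. Since $\pi$ is affine in the third moments, on $\mathcal G$ we have
$$|\pi(\hat F)-\pi(F_\ell)-\hat F\psi|\le C|\Delta'||\Delta| .$$
Here $b|\Delta|^2$ is uniformly integrable by Lemma 6(b), while $\Delta'$ is bounded on $\mathcal G$ and tends to zero in probability. Thus, for some bounded constants $c_n$,
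$$E\big[(\hat\varphi-c_n-c_\varphi b^{-1/2}\hat F\psi)^2;\,\mathcal G\big]=o(b^{-2}).\tag{18}$$

**The complement of $\mathcal G$.** By (17) and the uniform integrability of $b(\hat F\psi)^2$, the bound (18) holds on the whole space once we show that
$$E[\hat\varphi^2;\,\mathcal G^c]=o(b^{-2}).\tag{19}$$
For the distribution function this follows from (17). Consider the quantile.

Let $0\le\chi\le1$ be a compactly supported Lipschitz function equal to one on a large ball. Writing bars for resample averages,
$$\Sigma^*\ge\frac1{2b^2}\sum_{i,j}\chi(U_i^*)\chi(U_j^*)(U_i^*-U_j^*)(U_i^*-U_j^*)^\top=\overline\chi\;\overline{\chi uu^\top}-\overline{\chi u}\;\overline{\chi u}^{\top}.$$
With the averages replaced by $F_\ell$-expectations, the right side is at least $3I/4$. By (15) and the conditional Chebyshev inequality, there is a data event $\mathcal N$ of negligible probability outside which $\Sigma^*\ge I/2$ has bootstrap probability tending uniformly to one.

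Let $a$ be the mean of $\hat F$, and put $\nu=\hat F|u|^2$. Choose $C_\alpha$ so that $|\bar U^*-a|\le C_\alpha\sqrt{\nu/b}$ fails with bootstrap probability at most $\min(\alpha,1-\alpha)/2$. Put
$$\zeta=\ell^{-1/2}\big(|a|+C_\alpha\sqrt{\nu/b}\big).$$
When $|\bar U^*-a|\le C_\alpha\sqrt{\nu/b}$, the growth condition on $H$ gives $|T|\le Cn^{3/2}(1+\zeta)^{p/2}$. If in addition $\zeta\le\delta$ and $\Sigma^*\ge I/2$, then $|T|\le C\sqrt\nu$. Consequently
$$\hat\varphi^2\le C\nu+Cn^3\big(1_{\mathcal N}+\zeta^p1\{\zeta>\delta\}\big).$$

By (17) and Lemma 6(c), $E[\nu;\mathcal G^c]=o(b^{-2})$. The same lemma and $p\ge6$ give
$$\begin{aligned}n^3E[\zeta^p;\zeta>\delta]&\le Cn^3\ell^{-p/2}E[|a|^p;|a|>\delta/2]+Cn^{3-p/2}E[\nu^{p/2};\nu>cn]\\&=o(n^3\ell^{-3}b^{-5})+o(b^{-2})=o(b^{-2}).\end{aligned}$$
This proves (19).

Finally, Lemma 8 and $\rho_{N,\ell}\to1$ give $\operatorname{Var}(b^{-1/2}\hat F\psi)\sim\sigma^2b^{-2}$. Part (a) follows.

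### Parts (b) and (c)

Put
$$Y_i(f)=\sum_{j=i}^{i+m-1}f(U_j)-m\hat Ff=-(N-m)(\hat F_i-\hat F)f .$$
For cubic $f$, Lemma 6(b) gives $\|Y_i(f)\|_2\le Cs_m$. Write $|x_i|_M=(M^{-1}\sum_ix_i^2)^{1/2}$. We claim that
$$\Big|\sqrt b\,(N-m)\{\varphi(\hat F_i)-\hat\varphi\}+c_\varphi Y_i(\psi)\Big|_M=o_P(s_m).\tag{20}$$

By Lemma 7 we may work on the event that all the empirical laws are regular. Their moments are uniformly within $o_P(1)$ of those of $F_\ell$. The mean value theorem then gives
$$\big|(N-m)\{\pi(\hat F_i)-\pi(\hat F)\}+Y_i(\psi)\big|_M=o_P(s_m).$$
The term $o(n^{-3/2})$ in (14) contributes $o(1)$ to (20), and $s_m\ge1$. It remains to show that
$$b^{-1/2}(N-m)\,\big|\,\|\hat F_i-\hat F\|\,\big|_M=o_P(s_m).\tag{21}$$

In part (c), $s_m\asymp N/\sqrt b$, so (21) follows from Lemma 7. In part (b), use
$$(N-m)\|\hat F_i-\hat F\|\le m\beta_0+\sum_{j=i}^{i+m-1}w_b(U_j).$$
By (16), the left side of (21) is $O(m/\sqrt b)+o_P(s_m)$. Moreover
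$$\frac{m^2}{bs_m^2}=\max\Big(\frac1b,\frac m{b\ell}\Big)\to0 .$$
This proves (21), and hence (20). Therefore
$$\hat V=\frac{c_\varphi^2|Y_i(\psi)|_M^2+o_P(s_m^2)}{b\,m(N-m)}.\tag{22}$$

**Part (b).** We have $m\hat F\psi=O_P(m/\sqrt b)=o_P(s_m)$. Put $\zeta_i=s_m^{-1}\sum_{j=i}^{i+m-1}\psi(U_j)$.

Replace $\psi$ by $\psi^R-F_\ell\psi^R$, and then cap $\zeta_i^2$ at a large constant. By Lemma 6(b), this changes $\zeta_i^2$ arbitrarily little in $L^1$. The modified variables are bounded, uniformly Lipschitz functions of $m+\ell-1$ consecutive observations. By (W), their average has variance $O((m+\ell)/M)\to0$.

Hence $M^{-1}\sum_i\zeta_i^2-E\zeta_1^2\to0$ in probability. Lemma 8 and (22) give
$$\hat V=c_\varphi^2\sigma^2\rho_{m,\ell}\,b^{-2}(1+o_P(1)).$$
Together with (a), this proves (b).

**Part (c).** By Lemmas 6(d) and 8, $Z_{\lfloor tN\rfloor}(\psi)/\sqrt{N\ell}$ converges to $\sigma\mathbb B(t)$ in finite-dimensional distributions. Its increments have second moments at most $C(|t-t'|+1/N)$. We may therefore approximate the average in (22), in $L^1$, by Riemann sums on a fixed grid. This gives
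$$\frac{|Y_i(\psi)|_M^2}{N\ell}\Rightarrow\frac{\sigma^2}{1-\gamma}\int_0^{1-\gamma}\{\mathbb B(t+\gamma)-\mathbb B(t)-\gamma\mathbb B(1)\}^2dt .$$
Now (22) and (a) prove (c). ∎

## 6. Proof of Theorem 2

For $\ell=1$, (C) holds because $(X_1,X_1^2)$ satisfies Cramér's condition whenever $X_1$ has a density [2]. For $\ell\to\infty$, it follows from the central limit theorem in total variation for variables with a density.

Rosenthal's inequality makes $|U_1|^4$ uniformly integrable. For small $\gamma$,
$$\max_j|U_j|\le\sqrt\ell\max_t|X_t|=O_P(n^{\gamma/2+1/r})=o_P(b^{1/4}).$$
Thus Lemma 7 and Corollary 4 apply. In particular, $\hat\varphi\to\varphi_\infty$ in probability.

**Upper bound for $\hat V$.** When all the empirical laws are regular, (14) and the smoothness of $\pi$ give
$$|\varphi(\hat F_i)-\hat\varphi|\le\frac C{N\sqrt b}\sum_{j=i}^{i+m-1}(1+|U_j|)^3 .$$
The variable $X_1^6$ has tail index $r/6<1$, so $\sum_{t\le n}X_t^6=O_P(n^{6/r})$. Consequently, on the same event,
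$$\hat V\le\frac{Cm}{bN}\hat F(1+|u|)^6\le\frac{Cm\ell^4}{n^3}\sum_{t\le n}(1+X_t^6)=O_P(m\ell^4n^{6/r-3}).\tag{23}$$

**Lower bound for the variance.** For $\ell\le i\le N$, let $E_i^\pm$ be the event on which:

* $\pm X_i>\sqrt n\log n$;
* $|X_t|\le\sqrt n$ for every $t\ne i$;
* after $X_i$ is replaced by zero, the empirical block law has mean $a^0$ and second moment $\nu^0$ with $b(a^0)^2+\nu^0\le12$.

The last two conditions are independent of $X_i$. They hold together with probability at least $1/2$, by a union bound and Markov's inequality. The events are disjoint in $i$, so $E^\pm=\bigcup_iE_i^\pm$ satisfies
$$P(E^\pm)\ge cn^{1-r/2}(\log n)^{-r}.$$

On $E_i^\pm$, let $K$ count the resampled blocks containing $X_i$. Its law is $\operatorname{Bin}(b,\ell/N)$, which tends to the Poisson law of mean one. Put $\lambda=X_i/\sqrt{b\ell}$, so that $|\lambda|\to\infty$. The numerator and denominator of $T$ are
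$$(K-b\ell/N)\lambda+O_{P^*}(1)\qquad\text{and}\qquad|\lambda|\sqrt{K-K^2/b}+O_{P^*}(1),$$
where $P^*$ is bootstrap probability. So, uniformly on $E^\pm$, the law of $T$ tends to that of $\pm(K-1)/\sqrt K$, with $K$ Poisson and $-1/0=-\infty$.

Suppose $x_0<0$; the other sign is symmetric.

* For the distribution function, $\hat\varphi\to1/e$ on $E^+$, while $\limsup\hat\varphi\le1-2/e<1/e$ on $E^-$.
* For a quantile with $\alpha<1/e$, $\hat\varphi\to-\infty$ on $E^+$.
* For a quantile with $1/e\le\alpha<1/2$, $\hat\varphi\to0\ne x_0$ on $E^-$.

Recall that the quantile tends to $x_0$ in probability. In every case, therefore, $\hat\varphi$ takes values a fixed distance apart on two events of probability at least $cn^{1-r/2}(\log n)^{-r}$. Hence
$$\operatorname{Var}\hat\varphi\ge c'n^{1-r/2}(\log n)^{-r}.$$

Combining this with (23) and $\rho_{m,\ell}\ge1/\ell$ gives
$$\frac{\hat V}{\rho_{m,\ell}\operatorname{Var}\hat\varphi}=O_P\Big(m\ell^5(\log n)^r\,n^{-(r-2)(6-r)/(2r)}\Big).$$
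This tends to zero when $\gamma$ is small. ∎
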